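\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}
 \selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inv}{inv}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Cassels-Tate sequence for connected groups]{The Cassels-Tate
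dual exact sequence for connected algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cassels-Tate dual exact sequence is extended from abelian varieties to all smooth connected algebraic groups over a global field. The groups need not be commutative or affine, the $p$-part is included in characteristic $p$, and nothing is assumed about Tate-Shafarevich groups. We also show that a family of local torsors comes from a global torsor if and only if it is orthogonal to a Selmer group. This holds for every group over a number field, and for every group with commutative Cartan subgroups over a function field. For the remaining groups the criterion can fail, but it is restored by prescribing one fixed torsor at a single, arbitrary prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a global field $K$, with dual $A^{t}$, and let $T\,\mathrm{Sel}(A^{t})$ be the inverse limit of the $N$-Selmer groups of $A^{t}$. Completing work of Cassels and Tate, Gonz\'alez-Avil\'es and Tan \cite{GT1} obtained an exact sequence of compact groups
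\begin{equation}\label{ct}
0\to T\,\mathrm{Sel}(A^{t})\to\prod_{\text{all $v$}}H^{0}(K_{v},A^{t})\to H^{1}(K,A)^{*}\to\Sha(A)^{*}\to 0.
\end{equation}
They state it one $m$-primary component at a time, for arbitrary $m$ and with no hypothesis on $\Sha(A)$.

The sequence answers two questions. Which collections of local invariants of torsors satisfy a reciprocity law? Which collections of local torsors come from a global torsor? Both questions make sense for any smooth connected algebraic group. Analogues of \eqref{ct} are known for 1-motives, hence for semiabelian varieties (Harari and Szamuely \cite{HS}, Gonz\'alez-Avil\'es and Tan \cite{GT2}). They are also known for affine groups over number fields (Kottwitz \cite{Ko}, Borovoi \cite{Bo}), and for commutative affine groups and pseudo-reductive groups over function fields (Rosengarten \cite{R1,R2}). Local duality for general commutative groups is studied in \cite{GA}. In the opposite direction, Rosengarten \cite{R3} found that the results of \cite{R2} break down for noncommutative unipotent groups. In this paper we treat arbitrary smooth connected groups.

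Let $G$ be such a group over $K$. For a field $F\supset K$, let $E(G/F)$ be the group of classes of central extensions of $G_{F}$ by $\Gm$. An extension $e\in E(G/K_{v})$ has a coboundary map $H^{1}(K_{v},G)\to\Br(K_{v})\subset\QZ$. Let
$$
\cE_{v}(G)\subset\Map(H^{1}(K_{v},G),\QZ)
$$
be the closure of the group of these maps under pointwise convergence. In Section 2 we define a Selmer group $\cS(G)$, which consists of the global cohomology classes that are given everywhere locally by limits of extensions. It maps to each $\cE_{v}(G)$, and we let $\cS_{0}(G)$ be the intersection of the kernels.

A \emph{family} is an element $\xi=(\xi_{v})$ of $\prod_{v}H^{1}(K_{v},G)$ with $\xi_{v}$ trivial for almost all $v$. It is \emph{global} if it comes from $H^{1}(K,G)$. Summation over $v$ pairs $\prod_{v}\cE_{v}(G)$, and therefore $\cS(G)$, with the set of families. Finally, let $R_{s}$ be the largest split unipotent normal subgroup of $G$.

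\begin{theorem}
Let $G$ be any smooth connected algebraic group over a global field $K$.
\begin{enumerate}
\item[(a)] There is a natural exact sequence, whose first three nonzero terms are compact groups,
$$
0\to\cS_{0}(G)\to\cS(G)\to\prod_{\mathrm{all}\ v}\cE_{v}(G)\to\Map(H^{1}(K,G),\QZ).
$$
\item[(b)] If the Cartan subgroups of $G/R_{s}$ are commutative, then a family is global if and only if it is orthogonal to $\cS(G)$. The hypothesis holds for every $G$ when $K$ is a number field.
\item[(c)] Let $G$ be arbitrary and let $w$ be any prime of $K$. Every family orthogonal to $\cS(G)$ agrees with a global family away from $w$. Moreover, there is a class $\theta\in H^{1}(K_{w},G)$, itself orthogonal to $\cS(G)$, such that a family $\xi$ with $\xi_{w}=\theta$ is global if and only if it is orthogonal to $\cS(G)$.
\end{enumerate}
\end{theorem}

For $G=A$ one has $\cS(A)=T\,\mathrm{Sel}(A^{t})$, $\cE_{v}(A)=H^{0}(K_{v},A^{t})$ and $\cS_{0}(A)=0$. Thus (a) becomes \eqref{ct}, whose last map is dual to an inclusion. This case is an input to our proof. The term $\cS_{0}(G)$ is needed already for tori.

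Over function fields, (b) covers all commutative groups and all groups whose unipotent radical over $K$ is split, whether or not they are affine. Its hypothesis cannot be deleted (Remark \ref{example}). Part (c) is the substitute that holds in general. It shows that a family which is trivial at $w$ is orthogonal to $\cS(G)$ exactly when it becomes global after $\theta$ is inserted at $w$. In particular, the criterion in (b) is always valid on a set of families that is open and dense for the product topology.

\section*{Acknowledgements}
Several ideas below are borrowed. The descent argument of Section 3 is modelled on Tate's proof of duality for class formations \cite[I.1]{Mi}. The use of $z$-extensions and of locally anisotropic tori in Section 4 follows the treatment of reductive groups by Kneser, Harder, Kottwitz \cite{Ko} and Borovoi \cite{Bo}. The group in Remark \ref{example} is due to Gabber, and its use as an arithmetic counterexample is due to Rosengarten \cite{R3}.

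\section{Settings and notations}

We write $K^{s}$ for a separable closure of $K$, $K_{v}$ for the completion at $v$, and $K_{v}^{h}\subset K^{s}$ for the fixed field of a decomposition group at $v$. In the function field case, $p$ is the characteristic and $q$ is a power of $p$. An \emph{$F$-group} is a smooth connected group scheme of finite type over the field $F$. Its derived group is $DG$, and $R_{F'/F}$ denotes Weil restriction. Unipotent radicals are taken over the ground field. See \cite{Br,CGP} for the structure theory. Cohomology is Galois cohomology unless stated otherwise.

If $U$ is a commutative unipotent $F$-group, then $H^{i}(F,U)=0$ for $i\geq 2$. Hence, for any normal unipotent $F$-subgroup $U$ of $G$, the map $H^{1}(F,G)\to H^{1}(F,G/U)$ is surjective. It is bijective if $U$ is split.

The Pontryagin dual of $M$ is $M^{*}$. We call an abelian group $M$ \emph{small} if every $M/N$ is finite and $M=\varprojlim M/N$. Equivalently, $M$ is a product over the primes $\ell$ of finitely generated $\Z_{\ell}$-modules. Small groups are closed under kernels, cokernels and extensions, and homomorphisms between them are continuous.

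Put $X(G/F)=\Hom(G_{F},\Gm)$. By Rosenlicht's lemma, a unit on a product of two $F$-groups which equals $1$ on both axes is identically $1$. It follows that $E(G/F)$ is the group of primitive classes in $\Pic(G_{F})$, i.e., of those $\mathcal L$ whose pullback under multiplication is $\mathcal L\boxtimes\mathcal L$ (see \cite[\S4]{CT}). It also follows that extensions of commutative $F$-groups by $\Gm$ are commutative. Both $X$ and $E$ vanish on split unipotent groups.

Let $\pi\colon BG\to\mathrm{Spec}\,K$ be the classifying stack. The trivial torsor splits off the summand $\Gm$ of the complex of Galois modules $R\pi_{*}\Gm$. Set
$$
G^{t}=(\tau_{[1,2]}R\pi_{*}\Gm)[2].
$$
A $\Gm$-gerbe on $BG$ trivialized at the base point is the same as a central extension of $G$ by $\Gm$. So $G^{t}$ is the complex attached to the Picard stack of these extensions \cite[1.4]{De}. For $K\subset F\subset K^{s}$ we have
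$$
H^{-1}(F,G^{t})=X(G/F),\qquad H^{0}(F,G^{t})=E(G/F).
$$
For any complex $M$ of abelian groups there is an exact sequence
\begin{equation}\label{uc}
0\to\Ext(\QZ,H^{i-1}M)\to\Ext^{i}(\QZ,M)\to\Hom(\QZ,H^{i}M)\to0.
\end{equation}
Define $\cX(G)=\Ext^{0}(\QZ,R\Gamma(K,G^{t}))$ and
$$
\cS(G)=\mathrm{Ker}\Big[\Ext^{1}(\QZ,R\Gamma(K,G^{t}))\to\prod_{\text{all $v$}}\Hom(\QZ,H^{1}(K_{v}^{h},G^{t}))\Big].
$$
There is a natural map $E(G/K)\to\cS(G)$. An element $s\in\cS(G)$ has reductions $s_{N}\in H^{0}(K,G^{t}\otimes^{\mathbf L}\Z/N)$. The restriction of $s_{N}$ to $K_{v}^{h}$ comes from some $e_{v,N}\in E(G/K_{v}^{h})$, unique modulo $N$. For an abelian variety $A$, the complex $G^{t}$ is $A^{t}(K^{s})$ and $s_{N}$ lies in the flat cohomology group $H^{1}(K,A^{t}[N])$. Thus $\cS(A)=T\,\mathrm{Sel}(A^{t})$.

For $e\in E(G/K_{v})$ and $\xi_{v}\in H^{1}(K_{v},G)$, let $\langle e,\xi_{v}\rangle\in\QZ$ be the invariant of the coboundary of $\xi_{v}$. This pairing is functorial in $G$ and additive in $e$. It is additive in $\xi_{v}$ if $G$ is commutative. It is killed by any multiple $N$ of the degree of a splitting field of $\xi_{v}$. Hence $\cE_{v}(G)$ is compact, and the formula $\langle s,\xi_{v}\rangle=\langle e_{v,N},\xi_{v}\rangle$ defines a map $\cS(G)\to\cE_{v}(G)$. For a family we put $\langle s,\xi\rangle=\sum_{v}\langle s,\xi_{v}\rangle$. By Lang's theorem, the localizations of a class in $H^{1}(K,G)$ form a family.

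\begin{lemma}\label{rec}
Global families are orthogonal to $\cS(G)$.
\end{lemma}
\begin{proof}
Let $\eta$ be a $G$-torsor over $K$, split by a separable extension $L/K$ of degree $N$. Pullback along the section $\eta$ of $\pi$ gives a morphism $G^{t}\to\Gm[2]$ in the derived category, and this induces the coboundary pairing on $H^{0}$. The morphism vanishes over $L$, so it is killed by $N$. It therefore factors through some $\psi\colon G^{t}\otimes^{\mathbf L}\Z/N\to\Gm[2]$. For $s\in\cS(G)$, the class $\psi(s_{N})\in\Br(K)$ has local invariants $\langle e_{v,N},\eta_{v}\rangle$. Their sum is zero.
\end{proof}

\begin{lemma}\label{ex}
Let $1\to G'\to G\to G''\to1$ be an exact sequence of $K$-groups.
\begin{enumerate}
\item[(a)] Over every field $F\supset K$ there is an exact sequence
$$
0\to X(G'')\to X(G)\to X(G')\to E(G'')\to E(G)\to E(G').
$$
In particular, if $X(G'/K^{s})=0$ and $E(G/K^{s})\to E(G'/K^{s})$ is zero, then $(G'')^{t}\simeq G^{t}$.
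\item[(b)] Assume that one positive integer kills the cokernel of $E(G/F)\to E(G'/F)$ for all $K\subset F\subset K^{s}$. Then there is an exact sequence
$$
0\to\cX(G'')\to\cX(G)\to\cX(G')\to\cS(G'')\to\cS(G)\to\cS(G').
$$
\end{enumerate}
\end{lemma}

The assumption in (b) holds if $G'$ is a torus. It also holds if $G'$ is commutative and some homomorphism $G\to G'$ restricts to multiplication by a positive integer on $G'$.

\begin{proof}
Suppose that an extension of $G$ is split over $G'$. Conjugation by $G$ changes the splitting by a unit on $G\times G'$, which is $1$ by Rosenlicht's lemma. So the image of the splitting is normal. Hence extensions of $G''$ are the same as extensions of $G$ together with a splitting over $G'$. This proves (a).

It also identifies $(G'')^{t}$ with $\tau_{\leq0}\Phi$, where $\Phi$ is the mapping fibre of $G^{t}\to(G')^{t}$. Under the assumption in (b), the module $H^{1}(\Phi)$ has finite exponent. So $(G'')^{t}$ and $\Phi$ give the same groups $\Ext^{i}(\QZ,R\Gamma(K,-))$ for $i\leq1$. This yields the desired sequence without the local conditions. The kernel of $H^{1}(K_{v}^{h},(G'')^{t})\to H^{1}(K_{v}^{h},G^{t})$ also has finite exponent. Therefore a class for $G''$ satisfies the local conditions if and only if its pullback to $G$ does.
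\end{proof}

Let $F$ be a field of characteristic $p$ with $[F:F^{p}]=p$. Put $P_{q}=R_{F^{1/q}/F}\Gm$ and $\nu_{q}=P_{q}/\Gm$. The group $\nu_{q}$ is unipotent. These definitions are compatible with separable algebraic extensions and with the extensions $K_{v}/K$.

\begin{lemma}\label{nu}
Let $G$ be an $F$-group with $X(G/\overline F)=0$. Pullback of the extension $P_{q}$ identifies $\Hom(G,\nu_{q})$ with the kernel of $E(G/F)\to E(G/F^{1/q})$. If $G$ is unipotent, then $E(G/F)$ is the union of these subgroups.
\end{lemma}
\begin{proof}
Let $\widetilde G$ be an extension of $G$. By adjunction, a retraction $\widetilde G\to\Gm$ over $F^{1/q}$ is the same as a homomorphism $\widetilde G\to P_{q}$ extending the inclusion of $\Gm$. There is at most one retraction. This proves the first assertion. The second holds because a unipotent group splits over some $F^{1/q}$.
\end{proof}

\section{Proof of the Main Theorem: commutative groups}

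In this section all $K$-groups are commutative. If $K$ is a number field we assume that they are semiabelian, which is all that we shall need.

Let $\mathbb A$ be the ad\`ele ring of $K$ and put $\mathbb A^{s}=\mathbb A\otimes_{K}K^{s}$. Define
$$
\Cl(C)=C(\mathbb A^{s})/C(K^{s}),\qquad \cH^{i}(C)=H^{i}(K,\Cl(C)).
$$
By Lang's theorem and Hensel's lemma, $\Cl$ preserves short exact sequences of $K$-groups, and $H^{i}(K,C(\mathbb A^{s}))=\bigoplus_{v}H^{i}(K_{v},C)$ for $i\geq1$. In particular, a family is global if and only if its image in $\cH^{1}(C)$ vanishes. Class field theory gives $\inv\colon\cH^{2}(\Gm)\simeq\QZ$.

We use the exact sequences
\begin{equation}\label{dev}
0\to T\to C\to B\to0,\qquad 0\to A\to B\to U\to0.
\end{equation}
Here $T$ is the maximal torus, $A$ is an abelian variety and $U$ is unipotent. Over a function field $A=qB$ for $q$ large \cite[\S5.6]{Br}, and over a number field $U=0$. Lemma \ref{ex}(b) applies to both sequences.

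We first construct a functorial homomorphism
$$
\alpha\colon\cS(C)\to\cH^{1}(C)^{*}.
$$
Applying $\Cl$ to extensions of $C$ by $\Gm$ is a morphism of Picard stacks. By \cite[1.4]{De} it gives a pairing $C^{t}\otimes^{\mathbf L}\Cl(C)\to\Cl(\Gm)[1]$. Composing with $\inv$, we get
$$
R\Gamma(K,C^{t})\to\Hom(R\Gamma(K,\Cl(C)),\QZ)[-1].
$$
Apply $\Ext^{1}(\QZ,-)$. By \eqref{uc}, the target becomes an extension of the group $\Hom(\cH^{0}(C)\otimes\QZ,\QZ)$ by the profinite group $\cH^{1}(C)^{*}$. The map $C(\mathbb A)\otimes\QZ\to\cH^{0}(C)\otimes\QZ$ is onto, because $H^{1}(K,C)$ is torsion. A locally trivial class in $H^{1}(K,C^{t})$ pairs trivially with $C(\mathbb A)$, because this pairing is the sum of the local ones. Hence $\cS(C)$ lands in $\cH^{1}(C)^{*}$, and this defines $\alpha$.

With a suitable choice of sign, $\alpha(s)$ takes the value $\langle s,\xi\rangle$ on the image of a family $\xi$. For $e\in E(C/K)$, the character $\alpha(e)$ is the coboundary $\cH^{1}(C)\to\cH^{2}(\Gm)=\QZ$ of $e$.

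The following results are known.

\smallskip
(T) \emph{For a torus $T$, the group $\cH^{1}(T)$ is dual to the finite group $E(T/K)=H^{1}(K,X(T/K^{s}))$, and $\cH^{2}(T)$ is dual to $X(T/K)\otimes\widehat{\Z}$.} This is Tate-Nakayama duality \cite[I.4.7]{Mi}. Moreover $\cS(T)=E(T/K)$. Indeed, by Chebotarev's theorem, locally trivial classes in $H^{2}(K,X(T/K^{s}))$ are killed by the degree of a splitting field.

\smallskip
(U) \emph{For a unipotent $U$ over a function field, $E(U/K)$ is finite and is dual to the cokernel of $H^{1}(K,U)\to\bigoplus_{v}H^{1}(K_{v},U)$.} This is the case of smooth connected unipotent groups in Rosengarten's Poitou-Tate sequence \cite[\S1.2]{R1}; see also \cite{R2}. The cokernel is $\cH^{1}(U)$, and $\cH^{2}(U)=0$. Since $U^{t}$ has finite exponent, $\cS(U)=E(U/K)$.

\smallskip
(A) \emph{For an abelian variety $A$, the map $\alpha$ is bijective and $\cH^{2}(A)=0$.} This follows from \eqref{ct} and local duality, once we know that $H^{i}(K,A)\to\bigoplus_{v}H^{i}(K_{v},A)$ is bijective for $i=2,3$. In these degrees $A$ may be replaced by $\varinjlim A[N]$, in flat cohomology, and Poitou-Tate duality applies \cite[I.4.10]{Mi}, \cite{Ce}. It gives the case $i=3$ directly. For $i=2$, the cokernel is dual to $\varprojlim A^{t}(K)[N]=0$, and the kernel is dual to the kernel of the localization map on $T\,\mathrm{Sel}(A^{t})$, which vanishes by \eqref{ct}.

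\smallskip
(L) \emph{If $C$ is a commutative affine group over a non-archimedean local field $F$, then the coboundary pairing identifies $E(C/F)$ with the dual of the discrete group $H^{1}(F,C)$. If $T$ is an anisotropic $F$-torus, then $H^{2}(F,T)=0$.} See \cite[\S1.2]{R1} and \cite[I.2.3]{Mi}.

\smallskip
By \eqref{dev}, $E(C/K)$ is finitely generated and $\cH^{1}(C)^{*}$ is small. Hence $\cX(C)=X(C/K)\otimes\widehat{\Z}$, and $\chi\mapsto\inv\circ\chi_{*}$ extends to a map $\beta\colon\cX(C)\to\cH^{2}(C)^{*}$.

\begin{proposition}\label{comm}
The maps $\alpha$ and $\beta$ are isomorphisms.
\end{proposition}
\begin{proof}
For a sequence $0\to C'\to C\to C''\to0$ as in Lemma \ref{ex}(b), we have a diagram with exact rows
\begin{equation}\label{lad}
\vcenter{\xymatrix@C=9pt{
\cX(C'')\ar[r]\ar[d]&\cX(C)\ar[r]\ar[d]&\cX(C')\ar[r]\ar[d]&\cS(C'')\ar[r]\ar[d]&\cS(C)\ar[r]\ar[d]&\cS(C')\ar[d]\\
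\cH^{2}(C'')^{*}\ar[r]&\cH^{2}(C)^{*}\ar[r]&\cH^{2}(C')^{*}\ar[r]&\cH^{1}(C'')^{*}\ar[r]&\cH^{1}(C)^{*}\ar[r]&\cH^{1}(C')^{*}.
}}
\end{equation}
It commutes up to sign. For the middle square this may be checked on $X(C'/K)$, where the upper map is pushout of the given sequence.

\emph{Step 1: $\beta$ is bijective and $\alpha$ is injective.} Apply \eqref{lad} to the second sequence in \eqref{dev}. By (U) and (A), we get $\cX(B)=0=\cH^{2}(B)$, and $\alpha$ is injective for $B$. Now apply \eqref{lad} to the first sequence and use (T).

\emph{Step 2: every $r\in\cH^{1}(C)^{*}$ lies in the image of $\alpha$ over some finite separable extension $L/K$.} Here $r$ is carried to $L$ by the dual of corestriction. We replace $K$ by such extensions freely. So we may assume that $T$ is split. Then $\cH^{1}(T)=0$ and $r$ comes from $B$. We may thus assume that $C=B$ and, by (A), that $K$ is a function field.

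The restriction of $r$ to $\cH^{1}(A)$ is $\alpha(s)$ for some $s\in\cS(A)$. Write $A=qB$. After extending $K$, the reduction $s_{q}$ comes from some $e\in E(A/K)$. Then $s=e+qs'$, and $s'\in\cS(A)$ because the groups $\Hom(\QZ,-)$ are torsion-free. The class $qs'$ extends to $B$, by pullback along $q\colon B\to A$. So we may assume that $s=e$. We claim that $e$ extends to $B$.

Let $\widetilde A$ be the extension $e$. Over the perfect closure of $K$, the quotient of $B$ by its unipotent radical is an abelian variety $A_{1}$. The isogeny $A\to A_{1}$ has unipotent kernel. Its dual is therefore purely inseparable, hence bijective on points over a perfect field. So, after enlarging $q$, the extension $e$ extends to an extension $B^{\sharp}$ of $B$ over $K^{1/q}$. Pull back $R_{K^{1/q}/K}B^{\sharp}$ along $B\to R_{K^{1/q}/K}B$. This gives an extension $\widetilde B$ of $B$ by $P_{q}$ that contains $\widetilde A$. With $Y=\widetilde B/\widetilde A$, the rows and columns of
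$$
\xymatrix@R=14pt{
\Gm\ar[r]\ar[d]&P_{q}\ar[r]\ar[d]&\nu_{q}\ar[d]\\
\widetilde A\ar[r]\ar[d]&\widetilde B\ar[r]\ar[d]&Y\ar[d]\\
A\ar[r]&B\ar[r]&U}
$$
are short exact sequences.

The composite of coboundaries $\cH^{0}(U)\to\cH^{1}(A)\to\cH^{2}(\Gm)$ is zero, since its second map $\alpha(e)$ factors through $\cH^{1}(B)$. By anticommutativity, so is $\cH^{0}(U)\to\cH^{1}(\nu_{q})\to\cH^{2}(\Gm)$. Thus the character $\alpha([P_{q}])$ of $\cH^{1}(\nu_{q})$ comes from a character of $\cH^{1}(Y)$. Both $\nu_{q}$ and $Y$ are unipotent, so (U) shows that $P_{q}$ is the restriction of an extension $\widetilde Y$ of $Y$ by $\Gm$. The quotient of $\widetilde B\times_{Y}\widetilde Y$ by the diagonal copy of $P_{q}$ is an extension of $B$ by $\Gm$. The map $a\mapsto(a,0)$ on $\widetilde A$ shows that its restriction to $A$ is $-e$. This proves the claim.

Let $e_{B}\in E(B/K)$ extend $e$. Then $r-\alpha(e_{B})$ comes from $\cH^{1}(U)^{*}$, so it lies in the image of $\alpha$ by (U).

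\emph{Step 3: descent.} Let $r$ and $L$ be as in Step 2, with $K$ again the original field. Apply \eqref{lad} to the trace sequence
$$
0\to C_{1}\to C_{0}\to C\to0,\qquad C_{0}=R_{L/K}C_{L}.
$$
Lemma \ref{ex}(b) applies, since the sequence is split up to multiplication by $[L:K]$. By Shapiro's lemma, the map $\alpha$ for $C_{0}$ is the map $\alpha$ for $C_{L}$. So the image of $r$ in $\cH^{1}(C_{0})^{*}$ is $\alpha(s_{0})$ for some $s_{0}$. Since $\alpha$ is injective for $C_{1}$, the class $s_{0}$ vanishes in $\cS(C_{1})$ and comes from some $s\in\cS(C)$. Then $r-\alpha(s)$ comes from $\cH^{2}(C_{1})^{*}\simeq\cX(C_{1})$. Hence it lies in the image of $\alpha$.
\end{proof}

\begin{lemma}\label{one}
Let $C$ be affine, and suppose that its maximal torus is anisotropic at a non-archimedean prime $v$. Then $H^{2}(K_{v},C)=0$, and $H^{1}(K_{v},C)\to\cH^{1}(C)$ is surjective.
\end{lemma}
\begin{proof}
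The group $C$ is an extension of a unipotent group $U$ by a torus $T$ with $H^{2}(K_{v},T)=0$. This gives the first assertion and reduces the second to $T$ and $U$. For these groups we must show, by duality, that $E(-/K)\to E(-/K_{v})$ is injective. For $U$ this follows from Lemma \ref{nu}. For $T$, anisotropy shows that the two groups are the invariants in $X(T/K^{s})\otimes\QZ$ of the global and the local Galois group, respectively.
\end{proof}

\section{Proof of the Main Theorem: commutative Cartan subgroups}

Dividing $G$ by $R_{s}$ changes none of the objects in the Main Theorem, by Lemma \ref{ex}(a). So we assume from now on that $R_{s}=1$. Then the unipotent radical $R$ of $G$ is wound \cite[B.3.4]{CGP}. It is trivial if $K$ is a number field.

Let $T$ be a maximal torus of $G$ and let $C=Z_{G}(T)$ be the corresponding Cartan subgroup. Let $G_{\mathrm{af}}$ be the largest smooth connected affine subgroup of $G$; it contains $T$, $R$ and $DG$. Since $G/G_{\mathrm{af}}$ is commutative, $G=G_{\mathrm{af}}C$ and $C$ is connected. Over $\overline K$, every group is generated by its centre and a smooth connected affine subgroup. Hence $C$ is nilpotent, and the derived group of any nilpotent $K$-group is unipotent. Let $C=C_{1}\supset C_{2}\supset\cdots$ be the lower central series.

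\begin{lemma}\label{str}
For $i\geq2$, the group $C_{i}$ lies in $R$ and is normal in $G$, and $C_{i}/C_{i+1}$ is central in $G/C_{i+1}$. If $C$ is commutative, then $R$ is central, $DG$ is perfect, and $C\cap DG$ is a Cartan subgroup of $DG$.
\end{lemma}
\begin{proof}
Over $K^{s}$, the group $G$ is generated by $C$ and the split unipotent groups $U^{\pm}\subset G_{\mathrm{af}}$ attached to a generic cocharacter of $T$, and $U^{\pm}=[T,U^{\pm}]$; see \cite[2.1.8, 2.1.10]{CGP}. The centralizer of $R$ is normal and contains $T$ \cite[B.4.4]{CGP}. So it contains $U^{\pm}$.

The group $G_{\mathrm{af}}/R$ is pseudo-reductive. By \cite[1.2.4--1.2.6]{CGP}, its Cartan subgroups are commutative and pseudo-reductive, its derived group is perfect, and each maximal torus is generated by a central torus and a maximal torus of the derived group. The first property shows that the unipotent group $C_{2}$ has trivial image in $G_{\mathrm{af}}/R$. So $C_{2}\subset R$ commutes with $U^{\pm}$, and the first assertion follows.

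Let $C$ be commutative. Then $R\subset C$ is central, and $DG=DG_{\mathrm{af}}$ is generated by $U^{\pm}$. By the second property, $DG/D(DG)$ is a quotient of $R\cap DG$. So $T$ acts trivially on it, and it is trivial. By the third property, $T$ is generated by a maximal torus of $DG$ and a torus acting trivially on $G_{\mathrm{af}}/R$ and on $R$, hence on $G_{\mathrm{af}}$. This gives the last assertion.
\end{proof}

In particular, $C$ is commutative whenever $R=1$. This proves the last sentence of part (b) of the Main Theorem.

We call a perfect $F$-group $D$ \emph{simply connected} if the maximal reductive quotient of $D_{\overline F}$ is simply connected.

\begin{lemma}\label{pic}
Let $F$ be the separable closure of a global or local field. Let $D$ be a perfect simply connected $F$-group, with Cartan subgroup $C'$. Then $E(D/F)=0$ and $E(C'/F)=0$.
\end{lemma}
\begin{proof}
Over $\overline F$ the unipotent radical is split and the quotient by it has trivial Picard group. So $E(D/\overline F)=0$. In characteristic $p$ we have $\Hom(D,\nu_{q})=0$, so Lemma \ref{nu} gives $E(D/F)=0$.

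It remains to extend a primitive line bundle on $C'$ to a primitive line bundle on $D$. Let $\Omega=U^{-}\times C'\times U^{+}$ be the open cell; the varieties $U^{\pm}$ are affine spaces. Pull the bundle back to $\Omega$ and extend it to a line bundle $\mathcal L$ on $D$. Let $\mathcal M$ be the pullback of $\mathcal L$ under multiplication, divided by $\mathcal L\boxtimes\mathcal L$.

Since $C'$ normalizes $U^{-}$, the bundle $\mathcal M$ is trivial on $C'\times\Omega$. Its restriction to $C'\times D$ is therefore given by a divisor pulled back from $D$. It is trivial on $1\times D$, so it is trivial on $C'\times D$. By homotopy invariance, $\mathcal M$ is trivial on $\Omega\times D$. Hence $\mathcal M$ is pulled back from the first factor. It is trivial on $D\times1$, so it is trivial.
\end{proof}

We need one consequence of the classification of pseudo-reductive groups.

\smallskip
(P) \emph{Let $F$ be a global or local field and let $D$ be a perfect, simply connected, pseudo-reductive $F$-group. There are a finite reduced $F$-algebra $F'$, a simply connected semisimple group $H$ over $F'$, and a homomorphism $\phi\colon D\to R_{F'/F}H$ which is bijective on $F^{s}$-points.}

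\smallskip
Indeed, $D$ is a product of Weil restrictions of simply connected semisimple, basic exotic and basic non-reduced groups \cite[Theorem 10.2.1]{CGP}. Over fields of imperfection degree one, the last two kinds map bijectively on points to a simply connected semisimple group and to a Weil restriction of a symplectic group, respectively \cite[\S2.3]{Co}.

Let $T_{H}$ be a maximal torus of $H$. The maximal smooth subgroup of $\phi^{-1}(R_{F'/F}T_{H})$ maps onto the Cartan subgroup $R_{F'/F}T_{H}$. So some maximal torus $T_{D}$ of $D$ maps isogenously onto the maximal torus of $R_{F'/F}T_{H}$. Then $Z_{D}(T_{D})\to R_{F'/F}T_{H}$ is bijective on $F^{s}$-points.

\begin{lemma}\label{kn}
Let $F$ be a non-archimedean local field. Let $D$ be a perfect simply connected $F$-group with commutative Cartan subgroups and central unipotent radical $R'$. Then $H^{1}(F,D)$ is trivial.
\end{lemma}
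\begin{proof}
Apply (P) to $D/R'$. The set $H^{1}(F,D/R')=H^{1}(F',H)$ is trivial by the theorem of Kneser and Bruhat-Tits \cite{BT}. So it suffices to prove that $H^{1}(F,R')=0$, and we may assume that $F$ has characteristic $p$.

Choose $T_{H}$ as above. We obtain an exact sequence $0\to R'\to C'\to C''\to0$, in which $C'$ is a Cartan subgroup of $D$ and $C''\to R_{F'/F}T_{H}$ is bijective on $F^{s}$-points. By the open mapping theorem, $C''(F)\simeq T_{H}(F')$ as topological groups. The kernel of the coboundary $\delta\colon C''(F)\to H^{1}(F,R')$ is open and contains the $q$-th powers for some $q$. So it has finite index. Split $T_{H}$ by a separable extension of $F$ and apply the existence theorem of local class field theory. We find a finite separable extension $L/F$ such that $\delta$ kills the norms from $C''(L)$.

Enlarge $L$ so that all elements of $X(C'/F^{s})$ are defined over $L$. Lemma \ref{pic} then gives $E(C'/L)=H^{1}(L,X(C'/F^{s}))=0$. By (L), $H^{1}(L,C')=0$, so $C''(L)\to H^{1}(L,R')$ is onto. Hence the corestriction $H^{1}(L,R')\to H^{1}(F,R')$ is zero. It is also surjective, because the trace $R_{L/F}R'\to R'$ has smooth unipotent kernel.
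\end{proof}

\begin{proposition}\label{red}
Assume that the Cartan subgroups of $G$ are commutative. Then $\cS(G)$ is small. Moreover, given finitely many families for $G$, there are a commutative $K$-group $Z$ and a homomorphism $j\colon Z\to G$ such that:
\begin{enumerate}
\item[(i)] each of the given families is the image of a family for $Z$;
\item[(ii)] if $\zeta$ is a family for $Z$ and $j(\zeta)$ is orthogonal to $\cS(G)$, then $j(\zeta)$ is global.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a central extension.} Let $\overline G$ be the quotient of $G_{\overline K}$ by its unipotent radical, and let $H_{0}$ be the adjoint semisimple group $\overline G/Z(\overline G)$. The map $G_{\overline K}\to H_{0}$ is defined over a finite purely inseparable extension $K''$ of $K$. Choose a $z$-extension $H_{1}\to H_{0}$ over $K''$, that is, a central extension by a quasi-trivial torus such that $DH_{1}$ is simply connected. Let $G_{1}$ be the pullback of $R_{K''/K}H_{1}$ along $G\to R_{K''/K}H_{0}$. It is a central extension of $G$ by a product $P_{1}$ of Weil restrictions of $\Gm$.

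Choose a finite Galois extension $L/K$ which splits every member of the given families at every prime. Push $G_{1}$ out along $P_{1}\to P=R_{L/K}P_{1}$, obtaining
$$
1\to P\to G_{2}\to G\to1.
$$
By Shapiro's lemma, the coboundaries of the given local classes vanish in $H^{2}(K_{v},P)$. So the given families lift to families for $G_{2}$.

The group $P$ has no nontrivial unipotent subgroup, so $G_{2}$ has wound unipotent radical. A Cartan subgroup of $G_{1}$ embeds in the product of a Cartan subgroup of $G$ and the Weil restriction of a maximal torus of $H_{1}$. So $G_{2}$ has commutative Cartan subgroups. Hence Lemma \ref{str} applies to $G_{2}$, and $D=DG_{2}=DG_{1}$ is perfect.

We check that $D$ is simply connected. Let $V$ be the unipotent radical of $(G_{1})_{\overline K}$ and let $\overline G_{1}$ be the quotient by $V$. Then $\overline G_{1}$ is a central extension of $\overline G$ and maps onto $H_{1}$. The central isogeny $D\overline G_{1}\to H_{0}$ factors through $DH_{1}$, so $D\overline G_{1}\simeq DH_{1}$. The maximal reductive quotient of $D_{\overline K}$ maps onto $D\overline G_{1}$ with unipotent kernel. This kernel is central, because $[D_{\overline K},V]$ lies in the unipotent radical of $D_{\overline K}$. So it is trivial.

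The variety $P$ is open in an affine space, so $E(P/F)=0$ for all $F$. Since $X(P/K^{s})$ is a permutation module, Chebotarev's theorem gives $\cS(P)=0$. Lemma \ref{ex}(b) now yields an exact sequence
\begin{equation}\label{z}
\cX(G_{2})\to\cX(P)\to\cS(G)\to\cS(G_{2})\to0.
\end{equation}
Put $Q=G_{2}/D$. Lemmas \ref{ex}(a) and \ref{pic} give $Q^{t}\simeq G_{2}^{t}$. So $\cS(G)$ is small, by \eqref{z} and Proposition \ref{comm}. Further, Lemma \ref{kn} applies to all twists of $D$. Hence
\begin{equation}\label{inj}
H^{1}(K_{v},G_{2})\to H^{1}(K_{v},Q)\ \text{ is injective for non-archimedean }v.
\end{equation}

\emph{Step 2: choice of a Cartan subgroup.} Let $\Sigma$ be a finite set of primes which contains a non-archimedean prime $u$ and outside which the lifted families are trivial. Apply (P) to the quotient of $D$ by its unipotent radical. Choose $T_{H}$ anisotropic at all primes above the non-archimedean primes of $\Sigma$, and fundamental at the real primes. Such tori exist locally \cite[Theorem 6.21]{PR}, \cite[\S2.4]{DB}. They exist globally because the variety of maximal tori is rational and local conjugacy classes are open in it.

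We obtain a maximal torus of $D$ with the same local properties. Extend it to a maximal torus of $G_{2}$, let $Z$ be the centralizer of the latter, and let $j\colon Z\to G$ be the projection. There is an exact sequence
$$
0\to Z'\to Z\to Q\to0,
$$
where $Z'$ is a Cartan subgroup of $D$. Over a number field these groups are semiabelian.

Let $v\in\Sigma$ be non-archimedean. By Lemma \ref{one}, $H^{1}(K_{v},Z)\to H^{1}(K_{v},Q)$ is onto. By \eqref{inj}, so is $H^{1}(K_{v},Z)\to H^{1}(K_{v},G_{2})$. The latter map is also onto for real $v$. Indeed, $Z$ is then the preimage of a fundamental torus of the adjoint quotient of $G_{2}$, and every torsor under that quotient reduces to this torus \cite[Lemma 10.2]{Ko}. This proves (i).

Let $\zeta$ be as in (ii). By \eqref{z}, its image for $G_{2}$ is orthogonal to $\cS(G_{2})$. So its image for $Q$ is orthogonal to $\cS(Q)$, and vanishes in $\cH^{1}(Q)$ by Proposition \ref{comm}. The class of $\zeta$ in $\cH^{1}(Z)$ therefore comes from $\cH^{1}(Z')$. By Lemma \ref{one}, we can make $\zeta$ global by adding to $\zeta_{u}$ a class from $H^{1}(K_{u},Z')$. By \eqref{inj}, this does not change $j(\zeta)$.
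\end{proof}

Part (b) of the Main Theorem follows from Proposition \ref{red} and Lemma \ref{rec}.

We now prove (a) under the same hypothesis. By Lemma \ref{rec} the sequence is a complex. Let $f\in\prod_{v}\cE_{v}(G)$ vanish on global families. For a family $\xi$, put $\gamma(\xi)=\langle-,\xi\rangle\in\cS(G)^{*}$. For any $j$ as above, both $\gamma\circ j$ and $f\circ j$ are additive on families for $Z$. Hence (i) shows that the image $I$ of $\gamma$ is a subgroup.

Suppose that $\gamma(\xi^{1})+\gamma(\xi^{2})=\gamma(\xi^{3})$, and write $\xi^{k}=j(\zeta^{k})$. By (ii), $j(\zeta^{1}+\zeta^{2}-\zeta^{3})$ is global. So $f(\xi^{1})+f(\xi^{2})=f(\xi^{3})$. Thus $f$ factors through a character of $I$. Extend this character to $\cS(G)^{*}$. By Pontryagin duality it is given by some $s\in\cS(G)$, and $s$ maps to $f$.

\section{Proof of the Main Theorem: the general case}

Over a number field, (c) follows from (b) with $\theta$ trivial. So let $K$ be a function field, and keep the notation of Lemma \ref{str}. The group $G/C_{2}$ has commutative Cartan subgroups, and so does its quotient by its largest split unipotent normal subgroup. Hence (a) and (b) hold for $G/C_{2}$.

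Over any field, an extension $\widetilde C$ of $C$ by $\Gm$ is nilpotent. Its derived group is unipotent, so it meets $\Gm$ trivially and maps isomorphically onto $C_{2}$. Therefore
\begin{equation}\label{zero}
E(C/F)\to E(C_{2}/F)\ \text{ is zero for every }F\supset K.
\end{equation}
By Lemma \ref{ex}(a), $G$ and $G/C_{2}$ have the same groups $\cS$ and $E(-/K_{v})$. Since $H^{1}(F,G)\to H^{1}(F,G/C_{2})$ is onto for $F=K$ and $F=K_{v}$, part (a) for $G$ follows from part (a) for $G/C_{2}$.

It remains to prove (c). For $i\geq2$ put $W_{i}=C_{i}/C_{i+1}$. This is a central unipotent subgroup of $G/C_{i+1}$. So $H^{1}(K_{v},W_{i})$ acts on $H^{1}(K_{v},G/C_{i+1})$, and the orbits are the fibres over $H^{1}(K_{v},G/C_{i})$. Call a family $\xi$ \emph{stable} if, for every $i\geq2$, the finite group $\cH^{1}(W_{i})$ is generated by the images of the stabilizers in $H^{1}(K_{v},W_{i})$ of the classes $\xi_{v}\bmod C_{i+1}$.

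\begin{lemma}\label{lift}
Let $\xi$ be a family whose image for $G/C_{2}$ is global. Then $\xi$ agrees with a global family away from any given prime $w$. If $\xi$ is stable, then it is global.
\end{lemma}
\begin{proof}
We prove both assertions for $G/C_{i}$, by induction on $i\geq2$. Take the global class given by the induction hypothesis and lift it to $\eta\in H^{1}(K,G/C_{i+1})$. Then $\xi_{v}=x_{v}\cdot\eta_{v}$ in $H^{1}(K_{v},G/C_{i+1})$, with $x_{v}\in H^{1}(K_{v},W_{i})$ zero for almost all $v$. This holds for $v\neq w$ in the first case and for all $v$ in the second.

In the first case, Lemma \ref{one} lets us choose $x_{w}$ so that $(x_{v})$ vanishes in $\cH^{1}(W_{i})$. In the second case we achieve the same by adding elements of the stabilizers to the $x_{v}$. Then $(x_{v})$ comes from some $x\in H^{1}(K,W_{i})$, and $x\cdot\eta$ is the required class.
\end{proof}

\begin{proposition}\label{stab}
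For every prime $w$ there is a class $\theta\in H^{1}(K_{w},G)$ such that every family with $\xi_{w}=\theta$ is stable, and the family which is $\theta$ at $w$ and trivial elsewhere is global.
\end{proposition}
\begin{proof}
Put $F=K_{w}$. We construct classes $\theta_{i}\in H^{1}(F,C/C_{i})$, each lifting the previous one, starting from the trivial class $\theta_{1}$.

Fix $i\geq2$ and write $M=C_{i-1}/C_{i}$ and $W=W_{i}$. The commutator induces a bi-additive morphism
$$
\kappa\colon C/C_{2}\times M\to W
$$
whose image generates $W$. Choose a cocycle $t$ with values in $C/C_{i}$ that lifts $\theta_{i-1}$, taking $t=1$ if $i=2$. Let $J$ be the twist of $C/C_{i}$ by $t$. For $g\in J(F)$ put
$$
\delta_{t}(g)_{\sigma}=\tilde g^{-1}\,\tilde t_{\sigma}\,{}^{\sigma}\tilde g\,\tilde t_{\sigma}^{-1},
$$
where tildes denote lifts to $(C/C_{i+1})(F^{s})$. This is a cocycle with values in $W$, and its class stabilizes every lift of $[t]$ to $H^{1}(F,C/C_{i+1})$. The group $M$ is central in $C/C_{i}$. So, for any cocycle $m$ with values in $M$, the cocycle $mt$ is another lift of $\theta_{i-1}$ with the same twist $J$. Direct computation gives
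\begin{equation}\label{tw}
\delta_{mt}(g)=\delta_{t}(g)-\kappa(g,m).
\end{equation}

Choose $q$ such that $qM$ is semiabelian and $qW=0$. Then $\kappa$ factors through $C/C_{2}\times U$, where $U=M/qM$ is unipotent. Let $\Lambda\subset H^{1}(F,M)$ be the group of classes which are killed by $q$ and vanish in $\cH^{1}(M)$. We claim that the image of $\Lambda$ has finite index in $H^{1}(F,U)$. Indeed, $M[q]\to U$ is faithfully flat with finite kernel, and the flat $H^{2}$ of a finite commutative group scheme over $F$ is finite \cite[III.6.10]{Mi}. So the image of $H^{1}(F,M)[q]$ has finite index. Also $\cH^{1}(M)[q]$ is finite, because $\cH^{1}(M)^{*}$ is small. This proves the claim.

Let $e\in E(W/K)$ be nonzero, and consider the bi-additive pairing
$$
J(F)\times H^{1}(F,U)\to\QZ,\qquad(g,m)\mapsto\langle e,\kappa(g,m)\rangle.
$$
By Lemma \ref{nu}, $e$ corresponds to a nonzero homomorphism $b\colon W\to\nu_{q'}$ for some $q'$. By (L) and Lemma \ref{nu}, $g$ lies in the left kernel if and only if $b\circ\kappa(g,-)=0$. This condition defines a proper closed subgroup of $J$, since the image of $\kappa$ generates $W$. Now $J$ is smooth and connected and $F$ is local, so $J(F)$ is Zariski dense. Hence the left kernel has infinite index. The right kernel therefore has infinite index as well, and so does its preimage $\Lambda_{e}$ in $\Lambda$.

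By \eqref{tw}, the set of $m\in\Lambda$ for which $e$ is orthogonal to $\delta_{mt}(J(F))$ is empty or is a coset of $\Lambda_{e}$. By (U) there are only finitely many $e$. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. So there is $m\in\Lambda$ such that no nonzero $e\in E(W/K)$ is orthogonal to $\delta_{mt}(J(F))$. By (U), these classes then generate $\cH^{1}(W)$. Put $\theta_{i}=[mt]$.

Since $C_{i}=1$ for large $i$, we obtain a class in $H^{1}(F,C)$. Let $\theta$ be its image in $H^{1}(F,G)$. Stabilizers can only grow when we pass from $C$ to $G$, so every family with $\xi_{w}=\theta$ is stable. Finally, $\theta_{2}$ vanishes in $\cH^{1}(C/C_{2})$ by the definition of $\Lambda$. So the family which is $\theta$ at $w$ and trivial elsewhere has global image for $G/C_{2}$. By Lemma \ref{lift}, it is global.
\end{proof}

The class $\theta$ is orthogonal to $\cS(G)$ by Lemma \ref{rec}. If a family $\xi$ is orthogonal to $\cS(G)$, then its image for $G/C_{2}$ is global by (b). Part (c) now follows from Lemma \ref{lift} and Proposition \ref{stab}, and the Main Theorem is proved.

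\begin{remark}\label{example}
The conclusion of (b) is false for general $G$; compare \cite{R3}. Here is a direct verification. Let $p$ be odd and let $K=\mathbb F_{p^{2}}(t)$. Let $V,W\subset\mathbb G_{a}^{2}$ be the kernels of
$$
f_{V}=x-x^{p^{2}}-ty^{p^{2}},\qquad f_{W}=x+x^{p}+ty^{p}.
$$
The alternating bi-additive map
$$
h((x,y),(x',y'))=(xx'^{p}-x^{p}x',\ xy'^{p}-x'y^{p})
$$
sends $V\times V$ to $W$. Taking it as a $2$-cocycle makes the scheme $G=W\times V$ a central extension of $V$ by $W$, with $DG=W$.

We have $H^{1}(F,V)=F/f_{V}(F^{2})$, and likewise for $W$. Write $\mathbb A=K\oplus O$, where $O=t^{-1}\mathcal O_{\infty}\times\prod_{v\neq\infty}\mathcal O_{v}$. Since $f_{V}(O^{2})\subset O$, every locally trivial $V$-torsor is trivial.

Choose $c\in\mathbb F_{p^{2}}^{\times}$ with $c^{p}=-c$. The Cartier operator shows that the functional $z\mapsto\mathrm{Tr}_{\mathbb F_{v}/\mathbb F_{p}}\mathrm{Res}_{v}(cz\,dt/t)$ kills $f_{W}(K_{v}^{2})$. The sum of these functionals vanishes on $K$, and the one at $t=0$ is nonzero. So there is a family $\zeta$ for $W$ which is not global.

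The image of $\zeta$ for $G$ is orthogonal to $\cS(G)$, by \eqref{zero}. Suppose that it came from $\eta\in H^{1}(K,G)$. Then $\eta$ would have trivial image in $H^{1}(K,V)$, so it would come from $H^{1}(K,W)$. But $H^{1}(K_{v},W)\to H^{1}(K_{v},G)$ is injective, because $G(K_{v})\to V(K_{v})$ is onto. Thus $\zeta$ would be global, a contradiction.

For families that are not stable, we do not know a closed description of the additional obstruction that appears here.
\end{remark}

\end{document}
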